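\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\type}{type}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\bj}{\mathbf j}
\newcommand{\no}{\noindent}

\begin{document}

\title[States of the perturbed Hill operator]
{Hill operator with a compactly supported perturbation: a short proof of Korotyaev's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Korotyaev's results on the operator $-y''+(p+q)y$ on the line, with $p$ periodic and $q$ compactly supported. They describe 1) a domain free of resonances, 2) the two states in each high gap and their asymptotics, 3) the number of resonances in a large disk. The proof uses two $2\times2$ matrices and one flux identity, and needs no estimates of the quasimomentum. The explicit constants are improved. One assertion of the original preprint is false, and we correct it.
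\end{abstract}
\maketitle

\section{Introduction}

Let $H_0=-\frac{d^2}{dx^2}+p$ and $H=H_0+q$ act in $L^2(\R)$. The potential $p\in L^1(0,1)$ is real and 1-periodic. The perturbation $q$ lies in the set $\mathcal Q_t$ of real integrable functions whose support has convex hull $[0,t]$, $t>0$. We write $\|f\|_x=\int_0^x|f|$. The bands of $H_0$ are $[E_{n-1}^+,E_n^-]$ and its gaps are $\gamma_n=(E_n^-,E_n^+)$, $n\ge1$. We normalize $p$ by $E_0^+=0$ and put $\gamma_0=(-\infty,0)$.

Let $\vartheta,\varphi$ solve
\begin{equation}\label{hill}
-y''+py=\lambda y
\end{equation}
with $\vartheta(0)=\varphi'(0)=1$ and $\vartheta'(0)=\varphi(0)=0$. Put $\Delta(\lambda)=\frac12(\vartheta(1)+\varphi'(1))$, and let $E_n$ be the point of $[E_n^-,E_n^+]$ where $|\Delta|$ is largest. The Riemann surface $\Lambda$ of $\Omega=(1-\Delta^2)^{1/2}$ is glued from two copies $\Lambda_1,\Lambda_2$ of $\mathbb C\setminus\sigma(H_0)$. On the physical sheet $\Lambda_1$ we have $|\Delta+i\Omega|<1$. The copies of $\lambda$ and $\gamma_n$ on $\Lambda_j$ are denoted by $\lambda^{(j)}$ and $\gamma_n^{(j)}$, and $\gamma_n^{(0)}=\overline\gamma_n^{(1)}\cup\overline\gamma_n^{(2)}$.

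On $\Lambda_1$ define $D(\lambda)=\det(I+q(H_0-\lambda)^{-1})$ and $\Xi=2i\Omega D$. (If $q\notin L^2$, the determinant is symmetrized as usual.) Inside the bands define
$$
A(\lambda)=\Re D(\lambda+i0)-1,\qquad J(\lambda)=2\Omega(\lambda+i0)\Im D(\lambda+i0).
$$
We shall see that $\Xi$ continues analytically to $\Lambda$.

\medskip
\no{\bf Definition of states.} {\it A state is a zero of $\Xi$ on $\Lambda$ which does not lie over a closed gap $E_n^-=E_n^+$. Its multiplicity is measured in a local coordinate. It is called a bound state if it lies on $\Lambda_1$, a resonance if it lies on $\Lambda_2$, and a virtual state if it is a branch point. Resonances on $\bigcup\gamma_n^{(2)}$ are called antibound states.}

\medskip
Theorems \ref{T1}--\ref{T3} are due to Korotyaev \cite{K1}, \cite{K2}, up to the changes listed in the remarks.

\begin{theorem}\label{T1}
Let $q\in\mathcal Q_t$ and $C_*=12\|q\|_te^{\|p\|_1+\|p\|_t}$. The functions $A,J$ extend to entire functions, real on $\R$, and
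\begin{equation}\label{Xi}
\Xi=2i\Omega(1+A)-J\quad\text{on }\Lambda.
\end{equation}
i) If $n\ge1$ and $\gamma_n\ne\emptyset$, then the total multiplicity of the states on $\gamma_n^{(0)}$ is even.

\no ii) No state $\lambda\in\Lambda_2\setminus\bigcup_{n\ge1}\overline\gamma_n^{(2)}$ satisfies
$|\lambda|^{1/2}>\max\{1,\,C_*e^{2t|\Im\sqrt\lambda|}\}$.

\no iii) If $n\ge C_*/\pi$ and $\gamma_n\neq\emptyset$, then $\gamma_n^{(0)}$ carries exactly two states $\lambda_n^\pm$. They are simple, and $E_n^-\le\lambda_n^-<E_n<\lambda_n^+\le E_n^+$.

\no iv) Let $\lambda^{(1)}$ be a bound state. Then $\lambda^{(2)}$ is an antibound state if and only if $A(\lambda)=-1$. This never happens in the gaps described in iii).
\end{theorem}

\no{\bf Remark.} 1) In \cite{K1}, \cite{K2}, part ii) has $180e^{2\|p\|_1}$ in place of $1$, and $C_F=C_*e^{\|q\|_t+\|p\|_t}$ in place of $C_*$. Part iii) is stated there for $n\ge1+e^{\pi t/2}C_F/\pi$. Thus ii) and iii) contain the original statements.

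2) Theorem 1.1 iv) of \cite{K1} asserts that $\lambda^{(2)}$ is never an antibound state when $\lambda^{(1)}$ is a bound state. This is false, and it is absent from the corresponding theorem of \cite{K2}. Take $p=0$, $\lambda=-1$, and $q=-2$ on $[0,\frac\pi2]$. The solution $\cos(x-\frac\pi4)$ has logarithmic derivative $1$ at $0$ and $-1$ at $\frac\pi2$, so it continues as a multiple of $e^{-|x|}$ on each side. In the same way $\sin(x-\frac\pi4)$ continues as a multiple of $e^{|x|}$ on each side. Hence $-1$ is both a bound state and an antibound state.

\medskip
Let $\mu_n^2\in[E_n^-,E_n^+]$ be the Dirichlet eigenvalues of \eqref{hill} on $[0,1]$. For an open gap define $c_n=\cos\phi_n$ and $s_n=\sin\phi_n$ by
\begin{equation}\label{cs}
\frac{E_n^-+E_n^+}2-\mu_n^2=\frac{|\gamma_n|}2c_n,\qquad
\sign s_n=\sign\bigl(1-|\varphi'(1,\mu_n^2)|\bigr).
\end{equation}
Put $q_0=\int q\,dx$ and
$$
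\widehat q_n=\int q(x)e^{2\pi inx}dx=\widehat q_{cn}+i\widehat q_{sn}=|\widehat q_n|e^{i\tau_n},\qquad
I_n^\pm=\mp q_0-c_n\widehat q_{cn}+s_n\widehat q_{sn}.
$$
By $\#(H,r,X)$ we denote the total multiplicity of the states $\lambda\in X$ with $|\lambda|\le r^2$.

\begin{theorem}\label{T2}
Let $q\in\mathcal Q_t$. In i)--iii), $n$ is large and $\gamma_n\ne\emptyset$.

\no i) Each of the two simple states $\lambda=\lambda_n^\pm$ is bound, antibound or virtual according as $(-1)^{n+1}J(\lambda)$ is positive, negative or zero.

\no ii) As $n\to\infty$,
\begin{align}
\sqrt{\lambda_n^\pm}&=\sqrt{E_n^\pm}\mp\frac{2|\gamma_n|}{(4\pi n)^3}\bigl(I_n^\pm+O(1/n)\bigr)^2,\label{as1}\\
(-1)^{n+1}J(\lambda_n^\pm)&=\frac{|\gamma_n|}{(2\pi n)^2}\bigl(I_n^\pm+O(1/n)\bigr).\label{as2}
\end{align}
If $q_0>0$, then $\lambda_n^-$ is bound and $\lambda_n^+$ is antibound. If $q_0<0$, the roles are reversed.

\no iii) Let $q_0=0$, $|\widehat q_n|>n^{-\alpha}$ and $|\cos(\phi_n+\tau_n)|>\varepsilon$, with fixed $\alpha,\varepsilon\in(0,1)$. Then $\gamma_n^{(0)}$ carries $\sigma_n=1-\sign\cos(\phi_n+\tau_n)$ bound states and $2-\sigma_n$ antibound states.

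\no iv) As $r\to\infty$,
\begin{equation}\label{count}
\#\Bigl(H,r,\Lambda_2\setminus\bigcup\gamma_n^{(2)}\Bigr)=\frac{2t}\pi r+o(r).
\end{equation}
Let $\Gamma=\bigcup_{n\ge1}\gamma_n^{(0)}$. There is an integer $N_S$ such that
\begin{equation}\label{count2}
\#(H,r,\Gamma)=\#(H_0,r,\Gamma)+2N_S\quad\text{for all large $r$ with } r^2\notin\textstyle\bigcup\overline\gamma_n .
\end{equation}
\end{theorem}

\no{\bf Remark.} The rule for the sign of $s_n$ is misprinted in \cite{K1}. In \eqref{cs} we use the rule of \cite{KS}, for which \eqref{as1} and \eqref{as2} hold as written. With the opposite rule, printed in \cite{K2}, one has to replace $s_n$ by $-s_n$.

\medskip
The two inverse results follow at once.

\begin{theorem}\label{T3}
Let $\sigma_n\in\{0,2\}$, $n\ge1$. In each of the following ways one can arrange that every sufficiently high open gap $\gamma_n$ carries $\sigma_n$ bound states and $2-\sigma_n$ antibound states.

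\no i) Given $p$, by a choice of $q\in\mathcal Q_1\cap L^2(\R)$.

\no ii) Given $q\in\mathcal Q_t$ with $q_0=0$ and $|\widehat q_n|>n^{-\alpha}$ for large $n$, where $\alpha\in(0,1)$, and given a nonnegative sequence $(\delta_n)\in\ell^2$, by a choice of $p\in L^2(0,1)$ with $|\gamma_n|=\delta_n$ for all $n$.
\end{theorem}

The eigenvalues in high gaps were studied by Rofe-Beketov \cite{R} and Zheludev \cite{Zh}, see also \cite{GS}. Firsova \cite{F} studied the resonances of $H$. For $p=0$ formula \eqref{count} is Zworski's theorem \cite{Z}, reproved in \cite{Fr} and \cite{S}. The half-line problem is treated by Korotyaev and Schmidt \cite{KS}.

The proofs in \cite{K1}, \cite{K2} rest on conformal mapping estimates for the quasimomentum and on a Paley--Wiener type lemma from \cite{Fr}. To obtain \eqref{as1}, \cite{K1} also follows the Dirichlet eigenvalues under translations of $p$. We use none of these. We write $\Xi$ as the trace of a $2\times2$ matrix. A flux identity then gives the forbidden domain and, by a homotopy in the coupling constant, the number of states in a gap. The asymptotics come from multiplying two explicit matrices.

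Several ingredients are borrowed. The entire function $F$ below, and the application of Levinson's theorem to it, come from \cite{K1}. Green's identity is a familiar way to keep resonances off the real axis, see Harrell \cite{H}. The ground state substitution is classical. The last step of Lemma \ref{Ltype} is Bennewitz's proof \cite{B} of the local Borg--Marchenko theorem, which we repeat in full.

Section 2 contains the trace formula. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. Up to Lemma \ref{Ltype} we use only that $q$ vanishes outside $[0,t]$.

\section{Preliminaries}

We write $\lambda=z^2$, $\eta=|\Im z|$, $\dot u=\partial_zu$ and $\{f,g\}=fg'-f'g$. Let $\bj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $N$ be the least integer $\ge t$.

We use the following textbook facts \cite{BES}, \cite{PT}. The numbers $E_n^\pm$ are the zeros of $1-\Delta^2$, and also the 2-periodic eigenvalues of \eqref{hill}, in both cases with multiplicity. They satisfy $\sqrt{E_n^\pm}=\pi n+O(1/n)$. We have $|\Delta|<1$ inside the bands and $(-1)^n\Delta>1$ in $\gamma_n$. At $\lambda=0$ there is a positive 1-periodic solution $\psi_0$. Finally, for \eqref{hill} and for
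\begin{equation}\label{pert}
-f''+(p+q)f=\lambda f,
\end{equation}
the vector $(f,f'/z)$ is carried from $\xi$ to $x$ by a matrix of the form
\begin{equation}\label{volt}
e^{z(x-\xi)\bj}+O\bigl(e^{\eta|x-\xi|}/|z|\bigr),\qquad |z|\to\infty,\quad x,\xi\in[0,N].
\end{equation}

A solution $f$ of \eqref{pert} coincides on $(-\infty,0]$ with a solution $f_L$ of \eqref{hill}, and on $[t,\infty)$ with a solution $f_R$ of \eqref{hill}. On the two-dimensional space of solutions of \eqref{hill} define
$$
My=y(\cdot+1),\qquad K=M-\Delta I,\qquad Tf_L=f_R .
$$
In the basis $\vartheta,\varphi$ these are entire matrix functions of $\lambda$, real on $\R$. Both $M$ and $T$ preserve Wronskians, so $\det M=\det T=1$. Also $\Tr K=0$ and $K^2=-\Omega^2I$.

Let $\lambda\in\Lambda_1$, or let $\lambda$ lie on the upper rim of a band, away from its ends. Choose Floquet solutions $\psi_\pm$ with $K\psi_\pm=\pm i\Omega\psi_\pm$. For $\lambda\in\Lambda_1$ they decay exponentially at $\pm\infty$. Write
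\begin{equation}\label{ab}
T\psi_-=a_1\psi_-+b_1\psi_+,\qquad T\psi_+=a_2\psi_++b_2\psi_-,\qquad a_1a_2-b_1b_2=1.
\end{equation}
The Jost--Pais formula says that $D=a_1$, see \cite{JP} and, for periodic $p$, \cite{F}. (For the perturbation $\beta q$, both sides equal $1$ at $\beta=0$ and have logarithmic derivative $\Tr q(H_0+\beta q-\lambda)^{-1}$.)

\begin{lemma}\label{LF}
i) Identity \eqref{Xi} holds, with $2(1+A)=\Tr T$ and $J=\Tr KT$. Moreover, $\Xi(\lambda^{(j)})=0$ if and only if $a_j=0$.

\no ii) The function $F(\lambda)=\Xi(\lambda^{(1)})\Xi(\lambda^{(2)})$ is entire, and
\begin{equation}\label{F}
F=(1-\Delta^2)(\Tr T)^2+J^2=4\Omega^2(1+b_1b_2).
\end{equation}
It is positive at the real points where $|\Delta|<1$.

\no iii) Unless $\lambda$ is a closed gap, the order of the zero of $F$ at $\lambda$ is the total multiplicity of the states over $\lambda$.
\end{lemma}

\begin{proof}
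The operator $i\Omega-K$ kills $\psi_+$ and multiplies $\psi_-$ by $2i\Omega$. Hence
$$
\Xi=2i\Omega a_1=\Tr\bigl((i\Omega-K)T\bigr)=i\Omega\Tr T-\Tr KT .
$$
The right side is analytic on $\Lambda$. On the bands $\Omega,K,T$ are real, which identifies $A$ and $J$. Changing the sign of $\Omega$ gives $\Xi(\lambda^{(2)})=-2i\Omega a_2$. This proves i) and \eqref{F}.

On the bands we may take $\psi_-=\overline{\psi_+}$. Then $b_2=\overline{b_1}$, so $F\ge4\Omega^2>0$.

Part iii) is clear away from branch points. At a branch point $E$ use the coordinate $\zeta=\sqrt{\lambda-E}$ and the identity $F(E+\zeta^2)=\Xi(\zeta)\Xi(-\zeta)$.
\end{proof}

\section{Analysis of the function $F$}

Put $\varrho=\psi_0'/\psi_0$, $\nu=\|\varrho\|_1$ and $P=\|p\|_1$. The function $\varrho$ is 1-periodic with mean zero, and $\varrho'+\varrho^2=p$.

\begin{lemma}\label{Lrho}
We have $P\ge\max\{\nu^2,2\nu\}$ and $\sqrt{E_n^-}\ge\pi ne^{-\nu/2}$.
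\end{lemma}

\begin{proof}
First, $\nu^2\le\int_0^1\varrho^2=\int_0^1p\le P$. Since $\varrho'\le|p|$, the range of $\varrho$ has length at most $P$. If $c$ is its midpoint, then $\nu^2\le\int_0^1\varrho^2\le\int_0^1(\varrho-c)^2\le P^2/4$.

Next, $\max\psi_0/\min\psi_0\le e^{\nu/2}$. For $y=\psi_0g$, the Rayleigh quotient of the 2-periodic problem is
$$
\int\psi_0^2|g'|^2\Big/\int\psi_0^2|g|^2\ \ge\ e^{-\nu}\int|g'|^2\Big/\int|g|^2 .
$$
The min-max principle gives $E_n^-\ge e^{-\nu}(\pi n)^2$.
\end{proof}

In particular $2(N-1)\nu\le(N-1)P\le\|p\|_t$, and so
\begin{equation}\label{kappa}
\kappa(z):=\frac{\|q\|_t}{|z|}e^{2t\eta+2N\nu}\le\frac{C_*}{12|z|}e^{2t\eta+2\nu-P}.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{Lmain}
Let $\lambda=z^2\neq0$ satisfy
\begin{equation}\label{small}
\kappa(z)<\tfrac14,\qquad (1+2\eta)\kappa(z)<\tfrac13|z|.
\end{equation}
i) If $\lambda\notin[0,\infty)$, then $\Xi(\lambda^{(2)})\ne0$.

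\no ii) If $\lambda=E_n$ and $\gamma_n\ne\emptyset$, then $F(\lambda)\ne0$.
\end{lemma}

\begin{proof}
For a solution $f\neq0$ of \eqref{pert}, the vector $u=(u_1,u_2)=(f,(f'-\varrho f)/z)$ satisfies
\begin{equation}\label{dirac}
u'=z\bj u+\begin{pmatrix}\varrho&0\\ q/z&-\varrho\end{pmatrix}u .
\end{equation}
The vectors $u_L,u_R$ built from $f_L,f_R$ satisfy the same system with $q=0$. Let $U(x,\xi)$ be the propagator of the latter system. From \eqref{dirac} we get $|(\log|u|)'|\le\eta+|\varrho|+|q|/|z|$. Hence, for $x,\xi\in[0,N]$,
$$
\|U(x,\xi)\|\le e^{\eta|x-\xi|+N\nu},\qquad |u(\xi)|\le e^{\eta|x-\xi|+N\nu+\kappa}|u(x)|.
$$
By variation of constants, $u(x)-u_L(x)$ and $u_R(x)-u(x)$ are the integrals of $U(x,\xi)(0,q(\xi)u_1(\xi)/z)$ over $\xi<x$ and over $\xi>x$ respectively. Therefore
\begin{equation}\label{close}
|u-u_L|+|u-u_R|\le\kappa e^\kappa|u|\le\tfrac13|u|
\end{equation}
on $[0,t]$. If $z$ is real, this holds on all of $[0,N]$.

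i) Take $\Im z=\eta>0$ and suppose that $a_2=0$. Then there is a solution $f$ with $f_L=\psi_+$ and $f_R=b_2\psi_-$. Thus $u_L$ decays at $+\infty$ and $u_R$ decays at $-\infty$. System \eqref{dirac} gives the flux identity
$$
(\Im\overline u_1u_2)'=-\eta\bigl(|u|^2+q|u_1|^2/|z|^2\bigr),
$$
and the same identity without $q$ holds for $u_L$ and $u_R$. Integrate it for $u$ over $[0,t]$, for $u_L$ over $[0,\infty)$, and for $u_R$ over $(-\infty,t]$. Since $u(0)=u_L(0)$ and $u(t)=u_R(t)$, we obtain
\begin{equation}\label{flux}
W:=\int_0^\infty|u_L|^2+\int_{-\infty}^t|u_R|^2=\int_0^t|u|^2+\frac1{|z|^2}\int_0^tq|u_1|^2 .
\end{equation}
This is impossible, because the left side covers $[0,t]$ twice. Indeed, \eqref{close} gives $|u_L|+|u_R|\ge\frac53|u|$, so $|u|^2\le\frac{18}{25}(|u_L|^2+|u_R|^2)$ on $[0,t]$. Thus $\int_0^t|u|^2\le\frac{18}{25}W$. Also $\int_0^1e^{-2\eta x}dx\ge(1+2\eta)^{-1}$, so for $\xi\in[0,t]$
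$$
W\ge\int_\xi^{\xi+1}|u_L|^2+\int_{\xi-1}^\xi|u_R|^2
\ge\frac{|u_L(\xi)|^2+|u_R(\xi)|^2}{e^{2\nu}(1+2\eta)}
\ge\frac{25}{18}\,\frac{|u(\xi)|^2}{e^{2\nu}(1+2\eta)} .
$$
Now \eqref{flux} and \eqref{small} yield
$0<W\le\frac{18}{25}\bigl(1+(1+2\eta)\kappa/|z|\bigr)W\le\frac{24}{25}W$,
a contradiction.

ii) Suppose that $a_1a_2=0$. Then there is a real solution $f$ such that $f_L,f_R$ are Floquet solutions with multipliers $m,1/m$, where $m+1/m=2\Delta$ and $m^2\ne1$. Continue $m$ and the Floquet solution $u_L$ smoothly in $z$. At $E_n$ we have $\dot\Delta=0$, hence $\dot m=0$ and $\dot u_L(x+1)=m\dot u_L(x)$. So $\det(\dot u_L,u_R)$ is 1-periodic. By \eqref{dirac} its $x$-derivative is $\det(\bj u_L,u_R)=u_L\cdot u_R$. Thus $\int_0^1u_L\cdot u_R=0$. But \eqref{close} gives $|u_L-u_R|\le\frac13|u|<|u_L|$, so $u_L\cdot u_R>0$ on $[0,1]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
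Identity \eqref{Xi} is in Lemma \ref{LF}.

i) The function $F$ is positive just outside both ends of $[E_n^-,E_n^+]$. So it has an even number of zeros in this segment, and Lemma \ref{LF} iii) applies.

ii) If $|z|>\max\{1,C_*e^{2t\eta}\}$, then $\kappa<\frac1{12}$ by \eqref{kappa}, and $1+2\eta\le3|z|$. So \eqref{small} holds, and Lemma \ref{Lmain} i) applies.

iii) Let $\pi n\ge C_*$, $z>0$ and $z^2\in[E_n^-,E_n^+]$. The gap may be closed here. By \eqref{kappa} and Lemma \ref{Lrho},
$$
\kappa\le\frac{e^{5\nu/2-P}}{12}\le\frac e{12}<\frac14,\qquad
\frac\kappa z\le\frac{e^{3\nu-P}}{12\pi}\le\frac{e^2}{12\pi}<\frac13 .
$$
(Use $P\ge2\nu$ if $\nu\le2$, and $P\ge\nu^2$ if $\nu\ge2$.) So \eqref{small} holds in a thin closed rectangle around $[E_n^-,E_n^+]$ whose other real points satisfy $|\Delta|<1$. It holds there also for the perturbations $\beta q$, $0\le\beta\le1$. Let $F_\beta$ be the corresponding functions.

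The zeros of $F_\beta$ in the rectangle all lie in $[E_n^-,E_n^+]$. Indeed, at non-real points $a_1\ne0$ by self-adjointness and $a_2\ne0$ by Lemma \ref{Lmain} i). At the remaining real points $F_\beta>0$. By the argument principle the number of these zeros does not depend on $\beta$. Since $F_0=4(1-\Delta^2)$, we conclude that
\begin{equation}\label{two}
F\text{ has exactly two zeros in }[E_n^-,E_n^+]\text{ for every }n\ge C_*/\pi .
\end{equation}
Now let $\gamma_n\neq\emptyset$. Then $F_0(E_n)<0$, and $F_\beta(E_n)$ never vanishes by Lemma \ref{Lmain} ii). So $F(E_n)<0$, while $F(E_n^\pm)=J^2(E_n^\pm)\ge0$. Thus there is one simple zero on each side of $E_n$.

iv) We have $\Xi(\lambda^{(1)})-\Xi(\lambda^{(2)})=4i\Omega(1+A)$, and $\Omega\neq0$ in the gaps. In the gaps of iii) the two states lie over different points.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

We first compute $K$ and $T$ in a high open gap. Put
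$$
e^\pm=\sqrt{E_n^\pm},\qquad z_0=\tfrac12(e^-+e^+),\qquad h=\frac{|\gamma_n|}{4\pi n},\qquad \chi(z)=\Delta^2(z^2)-1 .
$$
The errors below are proportional to $h$, which matters because $h$ may be arbitrarily small.

\begin{lemma}\label{LKT}
Uniformly for $z\in[e^-,e^+]$, as $n\to\infty$,
\begin{equation}\label{chi}
\chi=(z-e^-)(e^+-z)(1+O(1/n)),\qquad \dot\chi=2(z_0-z)+O(h/n),
\end{equation}
and, in the basis $\vartheta,z\varphi$,
\begin{align}
(-1)^nK&=(z-z_0)\bj+h\begin{pmatrix}s_n&c_n\\ c_n&-s_n\end{pmatrix}+O(h/n),\label{K}\\
T&=I-\frac{q_0}{2\pi n}\bj+\frac1{2\pi n}\begin{pmatrix}-\widehat q_{sn}&\widehat q_{cn}\\ \widehat q_{cn}&\widehat q_{sn}\end{pmatrix}+O(n^{-2}).\label{T}
\end{align}
\end{lemma}

\begin{proof}
In the disk $|z-\pi n|\le1$, formula \eqref{volt} gives $K=\bj\sin z+O(1/n)$ and $\chi=\frac12\Tr K^2=-\sin^2z+O(1/n)$. By Cauchy's estimates,
$$
(-1)^n\dot K=\bj+O(1/n),\qquad\ddot\chi=-2+O(1/n)\qquad\text{on }[e^-,e^+].
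$$
The function $\chi-(z-e^-)(e^+-z)$ vanishes at $e^\pm$ and has second derivative $O(1/n)$. This gives \eqref{chi}.

By \eqref{cs} we have $|e^\pm-\mu_n|=h(1\pm c_n)(1+O(1/n))$, so $z_0-\mu_n=hc_n+O(h/n)$. At $z=\mu_n$ we have $\varphi(1)=0$ and $\vartheta(1)\varphi'(1)=1$. Hence
$$
(-1)^nK=\begin{pmatrix}k_1&0\\ k_2&-k_1\end{pmatrix},\qquad 2k_1=|\varphi'(1)|^{-1}-|\varphi'(1)| .
$$
Here $k_1^2=\chi(\mu_n)=h^2s_n^2(1+O(1/n))$, and $k_1$ has the sign of $s_n$. So $k_1=hs_n+O(h/n)$. Next,
$$
\dot\chi(\mu_n)=\Tr K\dot K=k_2+O\bigl((|k_1|+|k_2|)/n\bigr),
$$
so $k_2=2hc_n+O(h/n)$ by \eqref{chi}. Integrating $\dot K$ from $\mu_n$ to $z$ adds $(z-\mu_n)\bj+O(h/n)$ to this matrix, which gives \eqref{K}.

Finally, variation of constants gives
$$
f_R(x)=f_L(x)+\int_0^t\bigl(\varphi(x)\vartheta(\xi)-\vartheta(x)\varphi(\xi)\bigr)q(\xi)f(\xi)\,d\xi .
$$
Inserting \eqref{volt} and $z=\pi n+O(1/n)$, we get
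$$
T=I+\frac1{\pi n}\int_0^tq(\xi)\begin{pmatrix}-\sin\pi n\xi\\ \cos\pi n\xi\end{pmatrix}\begin{pmatrix}\cos\pi n\xi&\sin\pi n\xi\end{pmatrix}d\xi+O(n^{-2}),
$$
which is \eqref{T}.
\end{proof}

To count resonances we need two classical results of function theory.

\smallskip
\no{\bf Mean type} \cite[Theorems 9 and 10]{dB}. {\it For bounded analytic functions $g\not\equiv0$ in a half-plane $\Im z>\eta_0$, the number $\type g=\limsup_{\eta\to\infty}\eta^{-1}\log|g(i\eta)|$ is finite, and $\type(g_1g_2)=\type g_1+\type g_2$.}

\smallskip
\no{\bf Levinson's theorem} \cite[Chapter III]{Ko}. {\it Let $g$ be an even entire function of exponential type, bounded on $\R$, with $\limsup_{\eta\to\infty}\eta^{-1}\log|g(i\eta)|=\rho>0$. Then $g$ has $2\rho r/\pi+o(r)$ zeros in $|z|\le r$. For each $\delta>0$, only $o(r)$ of them lie outside the sectors $|\arg(\pm z)|<\delta$.}

\begin{lemma}\label{Ltype}
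If $q\in\mathcal Q_t$, then $\limsup_{\eta\to\infty}\eta^{-1}\log|F(-\eta^2)|=2+2t$.
\end{lemma}

\begin{proof}
Let $\Im z>\eta_0$ with $\eta_0$ large. By \eqref{volt}, both $\Omega$ and $z\varphi(1)$ have the form $(1+O(1/z))\sin z$. Therefore
$$
\frac{\psi_\pm'(N)}{\psi_\pm(N)}=\frac{\psi_\pm'(0)}{\psi_\pm(0)}=\frac{\Delta-\vartheta(1)\pm i\Omega}{\varphi(1)}=\pm iz+O(1).
$$
Normalize $\psi_-(0)=1$ and $\psi_+(N)=e^{izN}$. Let $f_\pm$ solve \eqref{pert}, with $f_-=\psi_-$ for $x\le0$ and $f_+=\psi_+$ for $x\ge t$. Apply \eqref{volt} to the right from $0$ and to the left from $N$. This gives
\begin{equation}\label{jost}
\psi_\pm(x),\ f_\pm(x)=e^{\pm izx}(1+O(1/z)),\qquad x\in[0,t],
\end{equation}
and $\{\psi_-,\psi_+\}=2iz+O(1)$. Put
$$
w_+=\{\psi_+,f_+\}(0)=-\int_0^tq\psi_+f_+,\qquad w_-=\{\psi_-,f_-\}(t)=\int_0^tq\psi_-f_- .
$$
By \eqref{ab}, $b_1b_2=w_+w_-/\{\psi_-,\psi_+\}^2$. By \eqref{jost}, the analytic functions $w_+$ and $e^{2izt}w_-$ are bounded. We claim that each is nonzero and has type $0$. Then $\limsup\eta^{-1}\log|b_1b_2|=2t$ along $z=i\eta$, and the lemma follows from \eqref{F}.

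Suppose that the claim fails for $w_+$. Then $w_+(i\eta)=O(e^{-2\delta\eta})$ for some $\delta\in(0,t)$. Following \cite{B}, let $\widetilde\vartheta,\widetilde\varphi$ solve \eqref{pert} with the same data at $0$ as $\vartheta,\varphi$. Expanding $\psi_+$ and $f_+$ in these two bases, we find
$$
\vartheta\widetilde\varphi-\widetilde\vartheta\varphi=\frac{\psi_+\widetilde\varphi}{\psi_+(0)}-\frac{f_+\varphi}{f_+(0)}+\frac{w_+\varphi\widetilde\varphi}{\psi_+(0)f_+(0)} .
$$
Fix $x\in(0,\delta)$. For $z=i\eta$ we have $\varphi,\widetilde\varphi=O(e^{\eta x}/\eta)$, so the right side is $O(1/\eta)$. The left side is an even entire function of $z$ of exponential type, bounded on $\R$. By the Phragm\'en--Lindel\"of theorem it is bounded in each quadrant, so it is constant, and hence zero. Now fix $\lambda$. For small $x>0$, differentiating $\vartheta/\varphi=\widetilde\vartheta/\widetilde\varphi$ gives $\varphi^{-2}=\widetilde\varphi^{-2}$. Thus $\varphi=\widetilde\varphi>0$, and $q=0$ almost everywhere near $0$. This contradicts $q\in\mathcal Q_t$.

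The solutions $e^{izt}\psi_-(t-x)$ and $e^{izt}f_-(t-x)$ of the reflected equations also have the form $e^{izx}(1+O(1/z))$. Their Wronskian at $0$ is $-e^{2izt}w_-$. So the same argument proves the claim for $e^{2izt}w_-$, since $q$ does not vanish near $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
i) The two states are given by Theorem \ref{T1} iii). We have $(-1)^{n+1}i\Omega=\sqrt\chi$ on $\gamma_n^{(1)}$, and $(-1)^{n+1}i\Omega=-\sqrt\chi$ on $\gamma_n^{(2)}$. A state satisfies $J=i\Omega\Tr T$, and $\Tr T=2+O(n^{-2})>0$ by \eqref{T}. This proves i).

ii) Multiplying \eqref{K} by \eqref{T} and taking the trace, we get
\begin{equation}\label{J}
(-1)^{n+1}J=\frac h{\pi n}\Bigl(-\frac{z-z_0}h\,q_0-c_n\widehat q_{cn}+s_n\widehat q_{sn}+O(1/n)\Bigr).
\end{equation}
At the points $z^\pm=\sqrt{\lambda_n^\pm}$ we therefore have $\chi=J^2/(\Tr T)^2=O(h^2/n^2)$. They lie on opposite sides of $\sqrt{E_n}$, and $\sqrt{E_n}=z_0+O(h/n)$ by \eqref{chi}. So \eqref{chi} gives $z^\pm-e^\pm=O(h/n^2)$, and thus $(z^\pm-z_0)/h=\pm1+O(1/n)$. Now \eqref{J} becomes \eqref{as2}, and the equation $\chi=J^2/(\Tr T)^2$ becomes
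$$
2h\,|z^\pm-e^\pm|=\frac{h^2}{4(\pi n)^2}\bigl(I_n^\pm+O(1/n)\bigr)^2 .
$$
This is \eqref{as1}. The statements for $q_0\neq0$ follow from i) and \eqref{as2}, because $\widehat q_n\to0$.

iii) Here $I_n^\pm=-|\widehat q_n|\cos(\phi_n+\tau_n)$, which dominates the error in \eqref{as2}. Apply i).

iv) By \eqref{volt}, the function $F(z^2)$ has exponential type and is bounded on $\R$. By Lemma \ref{Ltype} and Levinson's theorem, $F$ has $(2+2t)r/\pi+o(r)$ zeros in $|\lambda|\le r^2$, and only $o(r)$ of them are negative. By \eqref{two} and Lemma \ref{LF} ii), it has $2r/\pi+O(1)$ zeros in $[0,r^2]$. The remaining zeros are the non-real resonances, with their multiplicities. This proves \eqref{count}.

The operator $H_0$ has two states over each open gap, namely the simple zeros $E_n^\pm$ of $2i\Omega$. By Theorem \ref{T1}, $H$ has an even number of states over each open gap, and this number is two with finitely many exceptions. This proves \eqref{count2}.
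\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} iii), it suffices to arrange $\phi_n+\tau_n=\pi\sigma_n/2$ for the high open gaps.

i) Define $\tau_n$ by this equation, with $\tau_n=0$ for closed gaps. On $[0,1]$ put
$$
q(x)=c\cos2\pi x+2\sum_{n\ge2}n^{-3/4}\cos(2\pi nx-\tau_n).
$$
Then $q\in L^2$, $q_0=0$, and $\widehat q_n=n^{-3/4}e^{i\tau_n}$ for $n\ge2$. Moreover, $q\in\mathcal Q_1$ for all but at most two real values of $c$.

ii) As in \cite{K1}, we use the theorem of \cite{K3}: the map $p\mapsto\bigl(\frac12|\gamma_n|(c_n,s_n)\bigr)_{n\ge1}$ sends the real functions in $L^2(0,1)$ with mean zero onto $\ell^2\oplus\ell^2$. Choose $p$ with $|\gamma_n|=\delta_n$ and $\phi_n=\pi\sigma_n/2-\tau_n$. Then add a constant to $p$ so that $E_0^+=0$.
\end{proof}

\begin{thebibliography}{BES}

\bibitem[B]{B} C. Bennewitz, A proof of the local Borg--Marchenko theorem, Comm. Math. Phys. 218 (2001), 131--132.

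\bibitem[dB]{dB} L. de Branges, Hilbert spaces of entire functions, Prentice-Hall, 1968.

\bibitem[BES]{BES} B. M. Brown, M. S. P. Eastham, K. M. Schmidt, Periodic differential operators, Birkh\"auser, 2013.

\bibitem[F]{F} N. E. Firsova, Resonances of a Hill operator, perturbed by an exponentially decreasing additive potential, Math. Notes 36 (1984), 854--861.

\bibitem[Fr]{Fr} R. Froese, Asymptotic distribution of resonances in one dimension, J. Differential Equations 137 (1997), 251--272.

\bibitem[GS]{GS} F. Gesztesy, B. Simon, A short proof of Zheludev's theorem, Trans. Amer. Math. Soc. 335 (1993), 329--340.

\bibitem[H]{H} E. M. Harrell, General lower bounds for resonances in one dimension, Comm. Math. Phys. 86 (1982), 221--225.

\bibitem[JP]{JP} R. Jost, A. Pais, On the scattering of a particle by a static potential, Phys. Rev. 82 (1951), 840--851.

\bibitem[Ko]{Ko} P. Koosis, The logarithmic integral I, Cambridge University Press, 1988.

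\bibitem[K1]{K1} E. Korotyaev, 1D Schr\"odinger operator with periodic plus compactly supported potentials, arXiv:0904.2871.

\bibitem[K2]{K2} E. Korotyaev, Resonance theory for perturbed Hill operator, Asymptot. Anal. 74 (2011); arXiv:1107.2689.

\bibitem[K3]{K3} E. Korotyaev, Inverse problem and the trace formula for the Hill operator, II, Math. Z. 231 (1999), 345--368.

\bibitem[KS]{KS} E. Korotyaev, K. M. Schmidt, On the resonances and eigenvalues for a 1D half-crystal with localised impurity, arXiv:1107.2692.

\bibitem[PT]{PT} J. P\"oschel, E. Trubowitz, Inverse spectral theory, Academic Press, 1987.

\bibitem[R]{R} F. S. Rofe-Beketov, A test for the finiteness of the number of discrete levels introduced into the gaps of a continuous spectrum by perturbations of a periodic potential, Soviet Math. Dokl. 5 (1964), 689--692.

\bibitem[S]{S} B. Simon, Resonances in one dimension and Fredholm determinants, J. Funct. Anal. 178 (2000), 396--420.

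\bibitem[Zh]{Zh} V. A. Zheludev, Eigenvalues of the perturbed Schr\"odinger operator with a periodic potential, Topics in Mathematical Physics 2, Consultants Bureau, 1968, 87--101.

\bibitem[Z]{Z} M. Zworski, Distribution of poles for scattering on the real line, J. Funct. Anal. 73 (1987), 277--296.

\end{thebibliography}
\end{document}
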